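\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,titlesec}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\p}[1]{\subsection{#1}}
\titleformat{\subsection}[runin]{\small\bfseries}{\thesubsection.}{0.5em}{}
\titleformat{\section}[block]{\normalsize\bfseries}{\thesection.}{0.5em}{}

\title{Hopf invariant, linking numbers and triangulated 3-spheres with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices does a simplicial map $S^3\to S^2$ with Hopf invariant $H$ require? We prove that the answer is $\sqrt{\log H}$, up to a constant factor, for every integer $H\ge2$. The same number of vertices is necessary and sufficient for two edge cycles in a triangulated 3-sphere to have linking number $H$. The construction winds long chains of tetrahedra around joins of circles whose lengths have a small common divisor.
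\end{abstract}

\section{Introduction}
\p{}
Homotopy classes of maps $S^3\to S^2$ are classified by the Hopf invariant, which is the linking number of two regular fibers. Fix a triangulation $Y$ of $S^2$, for instance the boundary of a tetrahedron. Every homotopy class contains a simplicial map $K\to Y$ for some triangulation $K$ of $S^3$. Throughout, a triangulation is a simplicial complex in the classical sense. Our question is: \textit{what is the least number $v_Y(H)$ of vertices of a triangulated oriented 3-sphere that admits a simplicial map to $Y$ with Hopf invariant $H$?} Reversing the orientation of $K$ changes the sign of $H$, so we take $H$ positive.

For $Y=\partial\Delta^3$ the problem goes back to Madahar and Sarkaria \cite{MaSa}, who found a minimal triangulation of the Hopf map, with 12 vertices. Madahar \cite{Ma} realized each $H\ge2$ with $6H$ vertices. Musin \cite{Mu} connects questions of this type with quantitative Sperner lemmas. We determine the order of magnitude of $v_Y$.

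\begin{theorem}\label{hopf}
There is a constant $C_Y$ such that for every integer $H\ge 2$
$$\sqrt{2\log_2 H}\ \le\ v_Y(H)\ \le\ C_Y\sqrt{\log_2 H}.$$
\end{theorem}

So the largest Hopf invariant available on $n$ vertices is $2^{\Theta(n^2)}$, and for large $n$ all integers up to $2^{cn^2}$ occur, with some $c=c_Y>0$. There is a parallel statement for links in the 1-skeleton.

\begin{theorem}\label{link}
Two disjoint edge cycles in a triangulated 3-sphere with $n$ vertices have linking number at most $2^{n^2/2}$ in absolute value. Conversely, there is a constant $C$ with the following property. For every integer $H\ge2$, some triangulated 3-sphere with at most $C\sqrt{\log_2H}$ vertices contains two disjoint cycles, of at most $C$ edges each, with linking number $H$.
\end{theorem}

The closest earlier work counts tetrahedra. It is known from Gromov and Guth (see \cite{Gu}) that Hopf invariants are at most exponential in the number of tetrahedra, and that exponential growth occurs. The lower bounds on the number of vertices in both theorems come from this standard linear algebra, and the idea of iterating a surface homeomorphism comes from those examples. But a sphere built from bounded layers spends a constant number of vertices on each iteration, which gives order $\log H$. What is new here is the passage to $\sqrt{\log H}$, for every prescribed $H$.

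A similar phenomenon is known for torsion. The largest torsion in the first homology of a complex with $n$ vertices has order $2^{\Theta(n^2)}$ by Kalai \cite{Ka}, and Newman \cite{Ne} realized every finite abelian group $G\neq0$ with $O(\sqrt{\log|G|})$ vertices. Those complexes are not required to be manifolds.

\p{}
The paper is arranged as follows.

\medskip\noindent
Section \ref{bounds} bounds Hopf invariants and linking numbers in terms of the number of vertices.

\medskip\noindent
Section \ref{flips} realizes Dehn twists by flips. We arrange that the vertices of the surface are divided into triangles which the flips never disturb.

\medskip\noindent
Section \ref{long} turns a sequence of $O(\log H)$ flips into a triangulated 3-sphere. The undisturbed triangles sweep out chains of tetrahedra, which contain all but a bounded number of the vertices.

\medskip\noindent
Section \ref{wind} contains the main step. It identifies the vertices of each chain periodically, and repairs the resulting singularities with a join of two circles.

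\medskip\noindent
Section \ref{proofs} deduces Theorems \ref{hopf} and \ref{link}.

\section{Primitives of cocycles.}\label{bounds}
Let $K$ be a triangulated oriented 3-sphere with $n\ge5$ vertices, $e$ edges and $t$ tetrahedra. It has $2t$ triangles, so Euler's formula gives
$$t=e-n\le n(n-3)/2 .$$

\begin{lemma}\label{cramer}
Let $\omega$ be a rational 2-cocycle on $K$ with values in $[-1,1]$. Then $\omega=\delta\alpha$ for a rational 1-cochain $\alpha$ whose values are at most $2^{t+1}$ in absolute value.
\end{lemma}
\begin{proof}
Since $H^1(K;\Q)=H^2(K;\Q)=0$, there is a unique primitive $\alpha$ vanishing on a given spanning tree. Its other $e-n+1=t+1$ values are determined by a square subsystem of the equations $\delta\alpha=\omega$, whose determinant is a nonzero integer. In each numerator of Cramer's rule, a row has at most four nonzero entries, all in $[-1,1]$. It therefore has length at most 2, and Hadamard's inequality finishes the proof.
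\end{proof}

\begin{prop}\label{upper}
The Hopf invariant of a simplicial map $f\colon K\to Y$, and the linking number of two disjoint edge cycles in $K$, are at most $2^{n^2/2}$ in absolute value.
\end{prop}
\begin{proof}
Order the vertices of $K$ and $Y$ so that $f$ is weakly monotone. Let $\omega$ be the pullback of the cocycle equal to 1 on one triangle of $Y$ and to 0 on the others. Take $\alpha$ from Lemma \ref{cramer}. By Whitehead's formula the Hopf invariant is $\pm\langle\alpha\smile\omega,[K]\rangle$. Its absolute value is at most $t\,2^{t+1}$.

Now let $\gamma,\gamma'$ be disjoint edge cycles. For each edge of $\gamma'$ choose a tetrahedron containing it. Join consecutive chosen tetrahedra by a simple dual path in the open star of the common vertex of the two edges. The resulting dual loop is homotopic to $\gamma'$ in the union of these open stars, which misses $\gamma$. The loop crosses each triangle at most three times, so its intersection cocycle $\omega$ has values in $[-3,3]$. If $\delta\alpha=\omega$, then $\lk(\gamma,\gamma')=\pm\alpha(\gamma)$. Lemma \ref{cramer} bounds this by $3n\,2^{t+1}$.

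Both $2t$ and $6n$ are at most $2^{3n/2}$, and $t+3n/2\le n^2/2$.
\end{proof}

\section{Flips, necklaces and marked triangles.}\label{flips}
\p{Loops of flips.}
Let $abc$ and $abd$ be faces of a triangulated closed surface, and suppose that $cd$ is not an edge. The \textit{flip} $ab\to cd$ replaces these faces by $acd$ and $bcd$. It determines, up to isotopy, a homeomorphism from the old surface to the new one that is the identity outside the quadrilateral. A \textit{loop} on a triangulation $T$ is a sequence of flips that starts and ends at $T$. Composing the homeomorphisms, we obtain the \textit{mapping class of the loop}. Loops can be concatenated and reversed.

From now on $\Sigma$ is a closed oriented surface of genus 2. Its mapping class group is generated by Dehn twists about five simple closed curves, and it acts on $H_1(\Sigma;\Z)$ through the whole group $\mathrm{Sp}_4(\Z)$ (see \cite{FM}).

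\p{Necklaces.}
Suppose that an annulus is triangulated without interior vertices, and that each triangle meets both boundary cycles. Let these cycles have lengths $r,s\ge3$. Going around the annulus, record a white bead for a triangle with an edge on the first cycle, and a black bead for a triangle with an edge on the second. The result is a necklace with $r$ white and $s$ black beads. Call it \textit{mixed} if the black beads do not all lie in one of the $r$ gaps between white beads.

Two edges crossing the annulus have the same endpoints exactly when the numbers of white and black beads between them are $(r,0)$ or $(0,s)$. So the necklace describes a simplicial complex exactly when it is mixed. This encoding and this criterion are taken from \cite[Section 3]{Mn}. Flipping the edge between a white and a black triangle exchanges the two beads.

\begin{lemma}\label{twists}
There is a triangulation of $\Sigma$ on which each of the five generating twists is the mapping class of a loop.
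\end{lemma}
\begin{proof}
Take a triangulation in which the five curves are edge cycles, and pass to its second barycentric subdivision. One side of the simplicial neighborhood of a curve is an annulus as above. It contains every edge joining its two boundary cycles. Hence any exchange of neighboring beads of different colors that keeps the necklace mixed is a legal flip.

We move every black bead forward past one white bead. We do this gap by gap, starting in each gap with the front bead. During the process, all black beads can lie in a single gap $g$ only if the gaps occupied at the start are exactly $g-1$ and $g$. In that case we start with the gap $g$. From the first move on, some bead then lies in the gap $g+1$, so the necklace stays mixed.

Repeat this $r$ times. Each black bead goes once around the necklace, and we return to the original complex. Each crossing edge has been replaced by an arc with the same endpoints that makes one more turn around the annulus. Thus the loop or its reverse represents the required twist.
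\end{proof}

\p{Marked triangles.}
Suppose that some pairwise vertex-disjoint faces are \textit{marked}. A loop is \textit{admissible} if none of its flips removes a marked face.

\begin{prop}\label{marked}
There is a triangulation $T$ of $\Sigma$ in which every vertex lies in exactly one marked face, and each of the five generating twists is the mapping class of an admissible loop.
\end{prop}
\begin{proof}
Start with the triangulation and loops of Lemma \ref{twists}, with nothing marked. Let $v$ be a vertex that lies in no marked face, and let $vab$ be a positively oriented face. Subdivide it, with two new vertices $p,q$, into the faces
$$vap,\quad apq,\quad aqb,\quad vqb,\quad vpq,$$
and mark $vpq$. We call this configuration the \textit{insert} in $vab$.

Let $vbc$ be the next face around $v$ in the unsubdivided triangulation. Since $v$ has degree at least 3, we have $c\neq a$. The three flips
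$$vb\to qc,\qquad aq\to pb,\qquad ap\to vb$$
are legal, in this order. They produce the faces $vab$, $vbp$, $bpq$, $bqc$, $vqc$, $vpq$, so they move the insert from $vab$ to $vbc$. They take place inside the disk $vab\cup vbc$ and remove no marked face. Thus the insert can be carried to any face at $v$.

Now take an admissible loop on the unsubdivided triangulation. A flip removes two faces, and $v$ always lies in at least three. Before each flip, carry the insert to a face that the flip does not remove. The flip remains legal, because the insert adds no edge between old vertices. At the end, carry the insert back to its first position. This gives an admissible loop on the subdivided triangulation, with the same mapping class.

The number of vertices outside marked faces has dropped by one. Repeat until it is zero.
\end{proof}

We fix $T$ and these five loops for the rest of the paper.

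\section{A long sphere.}\label{long}
\p{Chains.}
A \textit{chain} of length $L\ge3$ is the complex with vertices $z_0,\dots,z_L$ and tetrahedra $z_jz_{j+1}z_{j+2}z_{j+3}$, $0\le j\le L-3$. It is a PL 3-ball. We call $j$ the \textit{index} of $z_j$.

A \textit{chain system} in a triangulated closed 3-manifold $M$ is a collection of vertex-disjoint chains $B^1,\dots,B^r\subset M$ of the same length such that:
\begin{itemize}
\item[(i)] each $B^s$ is an induced subcomplex of $M$;
\item[(ii)] if two chain vertices are adjacent, or have a common neighbor outside the chains, then their indices differ by at most 5.
\end{itemize}

\begin{prop}\label{layered}
Fix a vertex $o\in Y$. There are constants $r,u,C_0$, depending only on $Y$, such that for every integer $H\ge2$ there is a triangulated oriented 3-sphere $M$ with the following data:
\begin{itemize}
\item a chain system of $r$ chains of length $L\le C_0\log_2H$, with at most $u$ vertices outside the chains;
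\item a simplicial map $f\colon M\to Y$ with Hopf invariant $H$ that sends all chains to $o$;
\item two disjoint edge cycles with linking number $H$ that miss the chains.
\end{itemize}
\end{prop}

The rest of this section proves the proposition.

\p{The mapping class.}
Regard $\Sigma$ as the standard Heegaard surface in $S^3=V_-\cup V_+$. For a curve $x\subset\Sigma$, let $x^+$ be its push-off into $V_+$. The number $\theta(x)=\lk(x,x^+)$ is a quadratic form on $H_1(\Sigma;\Z)$. Let $a,b$ be the longitude and meridian of one handle. With a suitable choice of their orientations,
\begin{equation}\label{theta}
\theta(a+Hb)=H .
\end{equation}

By the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR}, every $A\in\mathrm{Sp}_4(\Z)$ has word length $O(1+\log\|A\|)$ in any fixed finite generating set. Apply this to the images of the five twists, and to the transvection along $b$ that sends $a$ to $a+Hb$. By Proposition \ref{marked} we obtain an admissible loop on $T$ with $m=O(\log H)$ flips whose mapping class $\psi$ satisfies
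\begin{equation}\label{psi}
\psi_*a=a+Hb .
\end{equation}

\p{Three fixed pieces.}
The following pieces do not depend on $H$. Triangulate each handlebody $V_\pm$ so that its boundary is an induced copy of $T$.

Give the knot $a\times\{0\}\subset\Sigma\times[-1,1]$ the surface framing. The Pontryagin--Thom construction yields a map $\Sigma\times[-1,1]\to Y$ that equals $o$ near the boundary. Triangulate $\Sigma\times[-1,1]$ so that the boundary is an induced subcomplex consisting of two copies of $T$, and so that the curves $a\times\{\pm\frac12\}$ are edge cycles. By relative simplicial approximation \cite{Ze}, there is a subdivision $N$, unchanged on the boundary, on which our map is homotopic relative to the boundary to a simplicial map $g\colon N\to Y$. The boundary remains induced.

\p{Layers.}
We grow $N$ from each of its boundary components, in the same way, using two operations on the current boundary surface.
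\begin{itemize}
\item To \textit{renew} a vertex $z$, attach the cone with a new apex $z'$ over the closed star of $z$ in the surface. The new boundary surface is the old one with $z'$ in place of $z$.
\item To perform a flip $wx\to yz$, attach the tetrahedron $wxyz$ along the faces $wxy$ and $wxz$.
\end{itemize}
Each operation attaches a ball along a disk in the boundary.

Denote the vertices of the $s$-th marked face of $\partial N$ by $z_0^s,z_1^s,z_2^s$. Here $s=1,\dots,r$ runs over the marked faces of both boundary components. We carry out $m$ rounds. In round $i$, for each $s$ in turn, we renew $z^s_{3i-3},z^s_{3i-2},z^s_{3i-1}$ in this order, calling the successor of $z^s_j$ by the name $z^s_{j+3}$. Then we perform the $i$-th flip of the loop on both boundary components. Put $L=3m+2$.

The result is a simplicial complex. Indeed, all simplices added by a renewal contain the new vertex. All simplices added by a flip contain its new edge. The ends of this edge were both created in the current round, and renewals join two such vertices only if they are adjacent on the surface. So the edge was not present anywhere in the complex.

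After the last round both boundary components are again copies of $T$. Attach $V_-$ and $V_+$ along them, and call the result $M$.

\p{The chain system.}
The loop is admissible, so $z^s_jz^s_{j+1}z^s_{j+2}$ is a face of the surface at the moment when $z^s_j$ is renewed. Hence $M$ contains the chain $B^s$ on $z^s_0,\dots,z^s_L$. Among the earlier vertices of this chain, the renewal joins $z^s_{j+3}$ exactly to $z^s_j,z^s_{j+1},z^s_{j+2}$. A flip never joins two vertices of one marked face, since they are already adjacent. The fixed pieces have induced boundaries, so they add no further edges between chain vertices. Every simplex of $M$ on the vertices of $B^s$ therefore lies within four consecutive vertices. This proves (i).

All vertices involved in round $i$ have indices between $3i-3$ and $3i+2$. The chain neighbors of an interior vertex of $N$ have indices in $\{0,1,2\}$. Those of an interior vertex of $V_\pm$ have indices in $\{L-2,L-1,L\}$. This proves (ii). The vertices outside the chains are the interior vertices of the three fixed pieces, so their number $u$ does not depend on $H$.

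\p{The invariants.}
The union of $N$ and the layers is homeomorphic to $\Sigma\times[-2,2]$, with $N=\Sigma\times[-1,1]$. Both ends are identified with the final copies of $T$ by the same homeomorphism $\psi$. Thus $\psi\times\mathrm{id}$, together with the identity maps of $V_\pm$, is a homeomorphism
$$|M|\longrightarrow V_-\cup(\Sigma\times[-2,2])\cup V_+=S^3 .$$
We use it to orient $M$. It takes $a\times\{0\}$ to $\psi(a)\times\{0\}$ and preserves the surface framing.

Extend $g$ to $f\colon M\to Y$ by sending everything outside $N$ to $o$. Then $f$ is homotopic to the Pontryagin--Thom map of the framed knot $\psi(a)$. Its Hopf invariant is $\theta(\psi_*a)$, which equals $H$ by \eqref{theta} and \eqref{psi}. The cycles $a\times\{\pm\frac12\}$ lie in the interior of $N$, and their linking number is $\theta(\psi_*a)$ as well. Proposition \ref{layered} is proved. \qed

\section{Winding the chains.}\label{wind}
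The join of two cycles is a 3-sphere with quadratically many tetrahedra. Nevo, Santos and Wilson \cite{NSW} used joins of this kind to construct many spheres on few vertices. We use them to make room for a long chain.

\begin{prop}\label{winding}
Let $M$ be a triangulated closed 3-manifold with a chain system $B^1,\dots,B^r$ of length $L$. Let $U$ be the subcomplex induced on the $u$ vertices outside the chains. Then there is a simplicial complex $K$ with at most $u+C_r\sqrt L$ vertices, where $C_r$ depends only on $r$, and a homeomorphism $h\colon|M|\to|K|$ with the following properties.
\begin{itemize}
\item[\rm(a)] $U$ is an induced subcomplex of $K$, and $h$ is the identity on $U$.
\item[\rm(b)] Let $f\colon M\to Y$ be a simplicial map that sends all chains to a vertex $o$. Then there is a simplicial map $f'\colon K\to Y$ that sends all vertices outside $U$ to $o$ and satisfies $f'h=f$ on a neighborhood of $|U|$.
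\end{itemize}
\end{prop}

We prove this in three steps.

\p{Periodic identifications.}
Divide the chain vertices into $2r$ \textit{classes}. The class of $z^s_j$ is $c=(s,\varepsilon)$, where $\varepsilon$ is the parity of $j$. Assign to the classes the first $2r$ primes $p_c$ greater than $\sqrt L$. By Bertrand's postulate they are at most $4^r\lceil\sqrt L\,\rceil$.

For $c=(s,\varepsilon)$, let $Z_c$ be the cycle whose vertices are the residues of parity $\varepsilon$ modulo $12p_c$, and whose edges are the pairs $\{j,j+2\}$. It has $6p_c$ vertices. Different cycles are taken disjoint from each other and from $U$. Define a map $\pi$ on the vertices of $M$ as follows. It is the identity on $U$, and it sends a vertex $z^s_j$ of class $c$ to the residue of $j$ in $Z_c$. By (ii), $\pi$ is injective on each simplex. We regard it as a simplicial map onto its image.

Let $P\subset M$ be the subcomplex of simplices whose vertices all belong to a single class. By (i), $P$ consists of the chain vertices and the edges $z^s_jz^s_{j+2}$.

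\begin{lemma}\label{inj}
If two distinct simplices of $M$ have the same image under $\pi$, then both lie in $P$. Moreover, $P\subset\bigcup_s\partial B^s$.
\end{lemma}
\begin{proof}
First take two edges with the same image that join distinct classes $c$ and $c'$. Let their pairs of indices be $(j,j')$ and $(k,k')$. Then $12p_c$ divides $k-j$, and $12p_{c'}$ divides $k'-j'$. The difference $(k-j)-(k'-j')$ is divisible by 12, and by (ii) its absolute value is at most 10. So it vanishes. Now $k-j=k'-j'$ is divisible by $12p_cp_{c'}>L$, so it is zero and the two edges coincide.

An edge with an end in $U$ is also determined by its image, by the second half of (ii). In a simplex of positive dimension outside $P$, every vertex lies on an edge of one of these two kinds. Such a simplex is therefore determined by its image. So is a vertex of $U$.

Finally, an edge $z_jz_{j+2}$ of a chain lies in a triangle $z_{j-1}z_jz_{j+2}$ or $z_jz_{j+2}z_{j+3}$. Such a triangle belongs to only one tetrahedron of the chain, so it lies in the boundary. Every chain vertex lies on such an edge.
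\end{proof}

\p{Passing to the complement.}
Let $J^s=Z_{(s,0)}*Z_{(s,1)}$, a PL 3-sphere. A tetrahedron of $B^s$ is the join of the edges $z^s_jz^s_{j+2}$ and $z^s_{j+1}z^s_{j+3}$. So $\pi$ maps $B^s$ simplicially into $J^s$.

By Lemma \ref{inj}, $\pi$ is injective on $\Int B^s$, and $\pi(\Int B^s)$ misses $\pi(\partial B^s)$. The set $\pi(\Int B^s)$ is a union of open simplices, and it is open in $|J^s|$ by invariance of domain. Its complement is therefore a subcomplex
$$R^s=J^s\setminus\pi(\Int B^s),$$
which contains $\pi(\partial B^s)$. Let $M_0=M\setminus\bigcup_s\Int B^s$. This is a compact PL manifold bounded by the spheres $\partial B^s$. Define the simplicial complex
$$K=\pi(M_0)\cup R^1\cup\dots\cup R^r .$$
It has at most $u+6\sum_cp_c\le u+C_r\sqrt L$ vertices, and it contains $U$ as an induced subcomplex.

If a simplex of $M_0$ has its image in $J^s$, then all its vertices are in $B^s$. By (i) it lies in $B^s\cap M_0=\partial B^s$. By Lemma \ref{inj}, $\pi$ identifies points of $M_0$ only within the individual spheres $\partial B^s$. Consequently $|K|$ is the space obtained by attaching $|M_0|$ to the disjoint union of the $|R^s|$ along the maps $\pi\colon\partial B^s\to R^s$.

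\p{The homeomorphism.}
Consider the mapping cylinder
$$D^s=|R^s|\cup_\pi\bigl(\partial B^s\times[0,1]\bigr),$$
attached along $\partial B^s\times\{0\}$. We claim that it is a 3-ball with boundary $\partial B^s\times\{1\}$. To see this, write $B^s$ as the union of an inner PL collar of its boundary and a smaller PL ball $B^s_0$. Then $D^s$ is identified with $|J^s|\setminus\pi(\Int B_0^s)$. The map $\pi$ is a PL embedding on $B^s_0$. The closed complement of a PL 3-ball in a PL 3-sphere is a 3-ball \cite[Chapter 3]{RS}, and the claim follows.

Now take disjoint collars of the spheres $\partial B^s$ on the other side, in $M_0$, thin enough to miss $|U|$. Let $M_1$ be the closure of their complement in $|M_0|$. By the previous step, $|K|$ is obtained from $M_1$ by filling its boundary spheres with the balls $D^s$. The manifold $|M|$ is obtained from $M_1$ by filling the same spheres with the balls formed by $B^s$ and its outer collar. So $\pi|_{M_1}$ extends by coning to a homeomorphism $h\colon|M|\to|K|$. This proves (a).

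For (b), put $f'=f$ on the vertices of $U$, and $f'=o$ on all other vertices of $K$. Then $f'\pi=f$ on $M_0$, and $f'$ is constant on each $R^s$. Hence $f'$ is simplicial. We have $f'h=f$ on $M_1$, which is a neighborhood of $|U|$. Proposition \ref{winding} is proved. \qed

\section{Proofs of Theorems \ref{hopf} and \ref{link}.}\label{proofs}

\begin{proof}[Proof of Theorem \ref{hopf}]
The lower bound on $v_Y(H)$ is Proposition \ref{upper}. For the upper bound, take $M$ and $f$ from Proposition \ref{layered} and apply Proposition \ref{winding}. We get a triangulated 3-sphere $K$, oriented by means of $h$, with at most
$$u+C_r\sqrt{C_0\log_2H}\le C_Y\sqrt{\log_2H}$$
vertices, and a simplicial map $f'\colon K\to Y$.

Choose a triangle of $Y$ that does not contain $o$, and two points in its interior. They are regular values of both $f$ and $f'$. Both maps send all vertices outside $U$ to $o$, so their fibers over these points lie in $|U|$. Since $f'h=f$ near $|U|$, the homeomorphism $h$ takes the two oriented fibers of $f$ to those of $f'$. Hence $f'$ has the same Hopf invariant $H$ as $f$.
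\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
The first statement is in Proposition \ref{upper}. For the second, take $Y=\partial\Delta^3$ and the same sphere $K$. The two cycles of Proposition \ref{layered} lie in $U$, so they have at most $u$ edges each. By Proposition \ref{winding}(a) they are edge cycles of $K$ with linking number $H$.
\end{proof}

The spheres constructed here have $O(\log H)$ tetrahedra. This order is also optimal, by the inequality $H\le t\,2^{t+1}$ from Section \ref{bounds}.

Two questions are left open. Our constant $C_Y$ is far larger than $\sqrt2$, and we do not know whether $v_Y(H)/\sqrt{\log_2H}$ has a limit. For maps $S^{4k-1}\to S^{2k}$ with $k\ge2$, the number of $(2k-1)$-dimensional faces suggests the order $(\log H)^{1/2k}$, which our construction does not reach.

\end{document}
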